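\documentclass[journal]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage{enumerate}
\usepackage{cite}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{corollary}{\textbf{Corollary}}
\newtheorem{definition}{\textbf{Definition}}
\newtheorem{construction}{\textbf{Construction}}

\begin{document}

\title{Optimal Structures for Binary Addition\\ with Fan-Out Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a circuit that computes the $n$ carries of a binary addition, where each gate reads at most two wires and each node drives at most two wires.
The fastest such circuit known so far, due to Held and Spirkl, has complexity (size) $O(n)$ and latency (depth) $\log n + O(\sqrt{\log n})$.
In this paper, we determine the tradeoff between the two measures.
First, for every $d \geq \log n + \log\log n + 24$, we construct such a circuit from AND gates, OR gates, and repeaters, with latency at most $d$ and complexity $O(n + n^2 \log^2(n)/2^d)$.
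Second, we prove that this complexity is optimal for these gates, up to a constant factor.
Hence, the minimum latency at linear complexity is $\log n + 2\log\log n \pm O(1)$.
Third, we prove that arbitrary two-input gates, XOR included, can save at most a factor $O(\log\log n)$ in complexity, and at most $\log\log\log n + O(1)$ in latency.
The last proof also shows that, whatever the gates and the fan-out, addition needs latency $\log n + (1-o(1))\log\log n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Binary adders are among the most heavily used parts of digital hardware, and their speed is decided by the computation of the carries.
More specifically, position $j \in [n] = \{1, 2, \ldots, n\}$ provides a generate bit $g_j$ and a propagate bit $p_j$, and the carries are
\begin{equation}\label{eqn:carry}
y_0 = 0, \qquad y_j = g_j \vee (p_j \wedge y_{j-1}), \quad j \in [n].
\end{equation}
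The complexity of a circuit is its number of gates, and its latency is the length of its longest path.
A gate that drives many wires is slow in practice.
We therefore study circuits of fan-out two, in which a signal that is needed more often has to be recomputed or sent through repeaters.
(All logarithms are binary, and $n$ is assumed to be sufficiently large throughout.)

For example, a direct evaluation of \eqref{eqn:carry} has complexity and latency $2n-2$.
The Kogge--Stone adder \cite{KS} has fan-out two, complexity $O(n \log n)$, and latency about $2\log n$.
Held and Spirkl \cite{HS} removed the factor two in the latency and the logarithm in the complexity.
Their adder has fan-out two, complexity $O(n)$, and latency $\log n + O(\sqrt{\log n})$.
To our knowledge, no faster adder of fan-out two is known at any complexity, and the only known lower bounds on the latency are those that ignore the fan-out.

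How fast can an adder of fan-out two be, and how many gates does a given latency cost?
Call a circuit monotone if its gates are ANDs, ORs, and repeaters, which is the model of \cite{HS}.
We obtain the following answers.
\begin{itemize}
\item For every $d \geq \log n + \log\log n + 24$, we construct a monotone adder of fan-out two with latency at most $d$ and complexity
\begin{equation}\label{eqn:main}
O\left(n + \frac{n^2 \log^2 n}{2^d}\right).
\end{equation}
The range of $d$ is the best possible up to the additive constant.
\item We prove that \eqref{eqn:main} is optimal for monotone adders of fan-out two.
In particular, complexity $O(n)$ is achievable at latency $\log n + 2\log\log n + O(1)$, and the second term cannot be reduced.
\item We prove that, with arbitrary two-input gates, the complexity can fall below \eqref{eqn:main} by at most a factor $O(\log\log n)$.
Moreover, the latency is at least $\log n + \log\log n - \log\log\log n - O(1)$, even if the fan-out is unrestricted.
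\end{itemize}
Table \ref{table:results} in Section \ref{sec:tradeoff} compares these bounds with the earlier ones.
The monotone problem is thus solved up to constants.
For arbitrary gates, the coefficient of $\log\log n$ is determined, but an additive gap of $\log\log\log n + O(1)$ remains.
Our constants are not optimized, and we make no claim for practical word lengths.

Our approach comes from the work of He, Cai, and Zhou \cite{HCZ} on computing all leave-one-out combinations of $n$ messages.
They show that, for $n = 2^k+1$, a structure of minimum latency needs $n$ nodes on each of its $k$ levels, and that a doubling structure meets this bound \cite[Theorem 6]{HCZ}.
They then trade latency for complexity by composing blocks.
Only a balanced summary of each block enters the global computation, and the local results are attached in the last step \cite[Construction 3]{HCZ}.
We carry both ideas over to addition.
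Here the cost of each level is caused by the fan-out, and we measure it by counting paths instead of by linear algebra.
The two terms $\log\log n$ then have separate origins: each input has about $\log n$ paths to a typical carry, and each path has to be paid for on about $\log n$ levels.

We remark that much more is known when the fan-out is unrestricted.
Khrapchenko \cite{Khr67} obtained latency $\log n + O(\sqrt{\log n})$ at linear complexity, and Grinchuk \cite{Gri} obtained latency $\log n + \log\log n + O(1)$.
Brenner and Silvanus \cite{BS} achieved $\log n + \log\log n + \log\log\log n + O(1)$ at linear complexity, which by our results is impossible with fan-out two.
The general method of \cite{HKP} for reducing the fan-out may multiply the latency by a constant, and so does not preserve such bounds.
On the other side, Winograd's argument \cite{Win} gives latency at least $\log n$ for any gates, and Commentz-Walter \cite{CW} proved $\log n + \log\log n - O(1)$ for monotone circuits.
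For AND, OR, and NOT gates, an additive term of order $\log\log\log n$ is known to be necessary \cite{CWS, Khr07}.
We know of no earlier bound beyond $\log n + O(1)$ that allows XOR gates.
Finally, tradeoffs similar in form to \eqref{eqn:main} are known for prefix circuits of bounded fan-out \cite{Fich, HC} and for gossiping \cite{CGP}.
In those models, a single step may combine arbitrarily large messages.

The paper proceeds as follows.
Section \ref{sec:prelim} fixes the terminology for circuits and formulas.
Section \ref{sec:structures} defines the structures under study and states the two earlier results that we use.
Section \ref{sec:lower} proves the lower bounds.
Section \ref{sec:blocks} develops the building blocks of our adders, and Section \ref{sec:tradeoff} assembles them and derives the tradeoff.
Section \ref{sec:conclusion} closes with the remaining question.

\section{Preliminaries}\label{sec:prelim}

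This section collects the notions that we need about circuits, formulas, and wires.

A circuit is a directed acyclic graph with one source, called an input node, for each variable.
Every other node is a gate, which has one or two incoming edges and computes an arbitrary Boolean function of them.
A repeater is a one-input gate that computes the identity.
Some nodes are designated as outputs.
A circuit has fan-out two if each node has at most two outgoing edges, where being an output counts as one edge.
The height of a node is the length of the longest path that ends in it.

A formula is a rooted tree whose internal nodes are gates and whose leaves are labelled by variables.
A variable may label many leaves.
The depth of a node is its distance from the root, and the depth of a formula is the largest depth of a leaf.
We write $|\Phi|$ for the number of leaves of a formula $\Phi$.
Unfolding a circuit at an output gives a formula for that output, with one leaf for each path from an input node to the output.

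We use Kraft's inequality in the following form.
If $N$ distinct words over $K$ letters have lengths $\ell_1, \ldots, \ell_N$, and none is a prefix of another, then $\sum_i K^{-\ell_i} \leq 1$.
By convexity,
\begin{equation}\label{eqn:kraft}
\sum_{i \in [N]} \ell_i \geq \frac{N \log N}{\log K}.
\end{equation}
With $K = 2$, this applies to the depths of the leaves of a formula.

To describe constructions of fan-out two, we let each node offer two wires, and each gate consume one wire per argument.
A function is \emph{available on $w$ wires at time $t$} if it is computed by nodes of height at most $t$ that together have $w$ unused wires.
In this case, $e$ layers of repeaters make it available on $2^e w$ wires at time $t+e$, and they contain fewer than $2^e w$ gates.

\section{Structures for Carry Computation}\label{sec:structures}

\begin{definition}\label{def:structure}
A structure is a circuit of fan-out two with inputs $g_j, p_j$, $j \in [n]$, whose outputs are the carries $y_1, \ldots, y_n$ of \eqref{eqn:carry}.
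The set of all structures is $\mathcal{A}_n$, and the set of monotone ones is $\mathcal{M}_n$.
For $S \in \mathcal{A}_n$, the complexity $c(S)$ is the number of gates, and the latency $l(S)$ is the largest height of a node.
\end{definition}

Since $y_2, \ldots, y_n$ are distinct and are not variables, we always have $c(S) \geq n-1$.

We remark that computing the carries is equivalent to adding two numbers with bits $a_j$ and $b_j$.
With $g_j = a_j \wedge b_j$ and $p_j = a_j \oplus b_j$, the sum bits are $p_j \oplus y_{j-1}$ and $y_n$.
Conversely, adding the numbers with bits $a_j = g_j \vee p_j$ and $b_j = g_j$ produces the carries \eqref{eqn:carry}, which can be read off from the sum bits by XOR gates.
Both reductions cost $O(n)$ gates and $O(1)$ latency at fan-out two.

A block is an interval $X$ of positions.
For $\epsilon \in \{0,1\}$, let $T_X(\epsilon)$ be the carry that leaves $X$ when the carry $\epsilon$ enters it.
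Define
\[
G(X) = T_X(0), \quad P(X) = \bigwedge_{j \in X} p_j, \quad Q(X) = \bigvee_{j \in X} g_j.
\]
We write $XY$ for the union of two adjacent blocks, where $X$ is the more significant one.
Thus, $T_{XY}(\epsilon) = T_X(T_Y(\epsilon))$.

\begin{lemma}\label{lemma:identities}
For every block $X$ and $\epsilon \in \{0,1\}$, we have
\[
T_X(\epsilon) = T_X(0) \vee (P(X) \wedge \epsilon) = T_X(1) \wedge (Q(X) \vee \epsilon).
\]
\end{lemma}

\begin{IEEEproof}
The first equality follows by unrolling \eqref{eqn:carry}.
The second is trivial for $\epsilon = 1$.
For $\epsilon = 0$, it reads $G = (G \vee P) \wedge Q$.
This holds because $G$ implies $Q$, and $P \wedge Q$ implies $G$.
\end{IEEEproof}

The next two lemmas are quoted from the literature.

\begin{lemma}[Held and Spirkl \cite{HS}]\label{lemma:HS}
For every $J$, there is an $S \in \mathcal{M}_{2^J}$ with $c(S) = O(2^J)$ and $l(S) = J + O(\sqrt{J})$.
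\end{lemma}

The same bounds hold for computing all products $p_1 \wedge \cdots \wedge p_j$.
It suffices to substitute $p_1$ for $g_1$ and $0$ for the other generate bits, and to simplify the gates that have a constant argument.

\begin{lemma}[Commentz-Walter \cite{CW}]\label{lemma:CW}
Every monotone formula $\Phi$ of depth at most $d$ for $y_n$ satisfies $d \cdot |\Phi| = \Omega(n \log^2 n)$.
\end{lemma}

\section{Limits on Fast Structures}\label{sec:lower}

In this section, we first bound the complexity of a structure in terms of the number of its paths.
We then show that there must be many paths, whichever gates are used.

\begin{lemma}\label{lemma:paths}
Let $S \in \mathcal{A}_n$ with $l(S) \leq d$, and let $\Phi_j$ be the unfolding of $S$ at $y_j$.
Then,
\[
c(S) \cdot 2^{d+1} \geq \sum_{j \in [n]} |\Phi_j| \log |\Phi_j|.
\]
\end{lemma}

\begin{IEEEproof}
We count the pairs formed by a path from an input node to an output and a gate on that path.
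Their number is the sum of the depths of all leaves of $\Phi_1, \ldots, \Phi_n$.
By \eqref{eqn:kraft}, this is at least the right-hand side.

Now consider a gate $u$ of height $h$.
At most $2^h$ paths lead from the input nodes to $u$.
Every path that starts at $u$ has length at most $d-h$, so there are at most $\sum_{i=0}^{d-h} 2^i < 2^{d-h+1}$ of them.
Hence, $u$ belongs to fewer than $2^{d+1}$ pairs.
\end{IEEEproof}

For monotone structures, $|\Phi_j|$ is bounded by Lemma \ref{lemma:CW}.
For arbitrary gates, we prove the following substitute.

\begin{lemma}\label{lemma:leaves}
Every formula $\Phi$ of depth at most $d$ for $y_n$, with arbitrary gates, satisfies
\[
|\Phi| \geq \frac{n \log n}{2 \log(12(d+1))}.
\]
\end{lemma}

\begin{IEEEproof}
See Appendix \ref{app:leaves}.
\end{IEEEproof}

The proof contracts the subgraph that leaves each input position to a small tree, much as \cite{HCZ} passes from a structure to a tree with only branching nodes.
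We show that two positions with the same small tree can be exchanged without changing the output.
The carry allows no such exchange, so there must be $n$ different small trees.
Classifying variables by the pattern of their occurrences goes back to Hodes and Specker \cite{HoSp}; see also \cite{Pud}.
Here the depth bound lets us replace Ramsey's theorem by a direct count.

\begin{corollary}\label{cor:depth}
Every circuit for $y_n$, with arbitrary gates and unrestricted fan-out, has latency at least
\[
\log n + \log\log n - \log\log\log n - O(1).
\]
\end{corollary}

\begin{IEEEproof}
We may assume that the latency $d$ is at most $2 \log n$.
The unfolding has at most $2^d$ leaves, so Lemma \ref{lemma:leaves} gives $2^d = \Omega(n \log(n)/\log\log n)$.
\end{IEEEproof}

\begin{theorem}\label{thm:lower}
Let $S$ be a structure with $l(S) \leq d$.
Then,
\[
c(S) \cdot 2^d =
\begin{cases}
\Omega(n^2 \log^2 n), & S \in \mathcal{M}_n,\\
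\Omega(n^2 \log^2(n)/\log\log n), & S \in \mathcal{A}_n.
\end{cases}
\]
\end{theorem}

\begin{IEEEproof}
If $d > 2\log n$, both bounds follow from $c(S) \geq n-1$.
Assume $d \leq 2\log n$, and consider $j \geq n/2$.
Fixing the inputs above position $j$ turns $\Phi_j$ into a formula for the carry of $j$ positions.
Lemma \ref{lemma:CW} gives $|\Phi_j| = \Omega(n \log n)$ if $S$ is monotone, and Lemma \ref{lemma:leaves} gives $|\Phi_j| = \Omega(n \log(n)/\log\log n)$ in general.
In both cases, $\log|\Phi_j| = \Omega(\log n)$.
Summing over these $j$ in Lemma \ref{lemma:paths} proves the theorem.
\end{IEEEproof}

\section{Building Blocks of Fast Structures}\label{sec:blocks}

Lemma \ref{lemma:paths} indicates that, in an optimal structure, most gates have to merge two signals and split the result at the same time.
In this section, we first show how to evaluate a formula in this way.
We then give a formula for the carry of several blocks, and use it to build summaries of large blocks from those of small ones.

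\subsection{Replicating a Formula}

The following construction extends the doubling pattern of \cite[Construction 2]{HCZ} and \cite{KS} from perfect trees to arbitrary formulas.

\begin{construction}\label{con:replicate}
Let $\Phi$ be a monotone formula without repeaters, and let $k \geq 0$ and $t$ be integers.
For each leaf $v$, let $D_v$ be an integer that is at least the depth of $v$.
Assume that the label of $v$ is available on $\lceil 2^{k-D_v} \rceil$ wires, reserved for $v$, at time $t - D_v$.
\begin{enumerate}[({A}1)]
\item For each leaf $v$, say of depth $i$, use repeaters to bring the number of its wires to $\lceil 2^{k-i} \rceil$.
\item For each internal node, say of depth $i$, create $\lceil 2^{k-i-1} \rceil$ copies of its gate.
Each copy consumes one wire of each child.
\end{enumerate}
\end{construction}

\begin{lemma}\label{lemma:replicate}
Construction \ref{con:replicate} makes the value of $\Phi$ available on $2^k$ wires at time $t$, using at most $|\Phi| + (k+1)2^k$ gates.
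\end{lemma}

\begin{IEEEproof}
We claim that each node of depth $i$ is available on $\lceil 2^{k-i} \rceil$ wires at time $t-i$.
For a leaf $v$, step (A1) needs at most $D_v - i$ layers.
For an internal node, the copies consume $\lceil 2^{k-i-1} \rceil$ wires of each child, which exist at time $t-i-1$ by induction, and they offer twice as many.
This proves the claim, and $i = 0$ gives the first assertion.

A leaf of depth $i$ needs fewer than $2^{k-i}$ repeaters, so step (A1) uses at most $2^k$ gates by Kraft's inequality.
In step (A2), each level $i < k$ has at most $2^i \cdot 2^{k-i-1}$ copies.
Each deeper internal node has one copy, and there are fewer than $|\Phi|$ such nodes.
\end{IEEEproof}

\subsection{A Formula for the Carry of Several Blocks}

The signal $G$ of a block takes longer to compute than $P$ and $Q$.
We therefore need a formula that reads the signals $G$ only once and close to the root.
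It is obtained from Grinchuk's recursion \cite{Gri} by giving a larger weight to the late signals.

\begin{lemma}\label{lemma:formula}
Let $X_1, \ldots, X_m$ be consecutive blocks with $1 \leq m \leq 2^\mu$, and let $\sigma$ be an integer with $2^\sigma \geq \mu + 2$.
There is a monotone formula for $G(X_1 \cdots X_m)$ in the signals $G(X_j)$, $P(X_j)$, $Q(X_j)$ such that, for each $j \in [m]$,
\begin{itemize}
\item $G(X_j)$ labels one leaf, of depth at most $\mu+5$;
\item $P(X_j)$ and $Q(X_j)$ together label at most $\mu+2$ leaves, of depth at most $\sigma + \mu + 5$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
See Appendix \ref{app:formula}.
\end{IEEEproof}

\subsection{Summaries of Blocks}

From now on, let
\[
L = \lceil \log n \rceil, \qquad \tau = \lceil \log(L+2) \rceil,
\]
and fix an integer $\beta$ with $0 \leq \beta \leq \tau$.
The parameter $\beta$ controls the tradeoff: each signal of a block is supplied on one wire per $2^\beta$ positions.

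\begin{definition}\label{def:summary}
A block $X$ of length $2^j$, $j \geq \beta$, is summarized with lag $e$ if
\begin{itemize}
\item $P(X)$ and $Q(X)$ are each available on $2^{j-\beta}$ wires at time $j + e$;
\item $G(X)$ is available on $2^{j-\beta}$ wires at time $j + \tau + e$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lemma:merge}
Let $k = j - \beta \geq 0$, $\mu \geq 1$, and $\sigma = \lceil \log(\mu+2) \rceil$.
Assume that $\sigma \leq \tau$ and $2\sigma \leq \tau + k$.
If $2^\mu$ consecutive blocks of length $2^j$ are summarized with lag $e$, then their union can be summarized with lag $e+6$ by $O((k+\mu)2^{k+\mu})$ additional gates.
\end{lemma}

\begin{IEEEproof}
One layer of repeaters gives two bundles of $2^k$ wires, at time $j+e+1$, for each of the signals $P$ and $Q$ of the given blocks.

The signals $P$ and $Q$ of the union are perfect trees of depth $\mu$.
Apply Construction \ref{con:replicate} to them, with $k+\mu$ in place of $k$ and with $D_v = \mu$.
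Each leaf needs $2^k$ wires, which we take from the first bundle.
This gives $2^{k+\mu}$ wires at time $j+\mu+e+1$.

Enlarge each second bundle to $2^{\max\{k,\sigma\}}$ wires.
This takes $\max\{0, \sigma-k\}$ layers of repeaters, which is at most $\tau - \sigma$ by the two assumptions.
Hence, these wires are available at time $j+e+1+\tau-\sigma$.

Now apply Construction \ref{con:replicate} to the formula of Lemma \ref{lemma:formula}, again with $k+\mu$ in place of $k$, and with $t = j+\mu+\tau+e+6$.
For a leaf labelled $G$, take $D_v = \mu+5$.
It needs $\lceil 2^{k-5} \rceil \leq 2^k$ wires at time $j+\tau+e+1$, and these are available.
For a leaf labelled $P$ or $Q$, take $D_v = \sigma+\mu+5$.
It needs $\lceil 2^{k-\sigma-5} \rceil$ wires at time $j+e+1+\tau-\sigma$.
Each signal labels at most $\mu+2 \leq 2^\sigma$ such leaves, so its total demand is at most $2^{\max\{k,\sigma\}}$, which the enlarged bundle meets.
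Thus, $G$ of the union is available on $2^{k+\mu}$ wires at time $t$.

The bundles use $O(2^\mu(2^k+\mu))$ repeaters, and each of the three formulas has at most $(\mu+3)2^\mu$ leaves.
The bound on the number of gates now follows from Lemma \ref{lemma:replicate}.
\end{IEEEproof}

\section{Tradeoff between Complexity and Latency}\label{sec:tradeoff}

We now assemble a structure for each value of $\beta$, and then compare it with the bounds of Section \ref{sec:lower}.

Let $J = \lceil 2L/3 \rceil$.
Since $n$ is large, we may assume that
\begin{equation}\label{eqn:large}
2\lceil \log(\tau+2) \rceil \leq \tau, \qquad L \geq 6\tau,
\end{equation}
and that the structure of Lemma \ref{lemma:HS} for $2^J$ positions has latency at most $L$.
We may also assume $n = 2^L$.
For other $n$, set the surplus inputs to $0$ and simplify, which increases neither complexity, latency, nor fan-out.
Blocks of length $2^j$ are always taken from the partition of $[n]$ into such blocks.

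\begin{construction}\label{con:adder}
Build a circuit $S_{n,\beta}$ by the following steps.
\begin{enumerate}[({B}1)]
\item Make each input available on eight wires at time $2$.
\item For each block of length $2^\beta$, compute $Q$ by a perfect tree.
Compute $G$ and $P$ by repeated halving, using $G(XY) = G(X) \vee (P(X) \wedge G(Y))$ and $P(XY) = P(X) \wedge P(Y)$.
\item Use Lemma \ref{lemma:merge} to summarize the blocks of length $2^{\beta+\tau}$.
Use it again to summarize the blocks of length $2^J$, which we call large blocks.
\item For each large block $Z$ except the least significant one, let $C_Z$ be the carry that enters $Z$.
Express $C_Z$ through the less significant large blocks by Lemma \ref{lemma:formula}, with $\mu = L-J$ and $\sigma = \tau$.
Apply Construction \ref{con:replicate} to this formula with $k = J-\beta$.
\item Use $\beta$ layers of repeaters to make each $C_Z$ available on $2^J$ wires.
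\item For each large block $Z$ and each $j \in Z$, let $Z_j = \{i \in Z: i \leq j\}$.
Compute all $G(Z_j)$ and all $P(Z_j)$ by Lemma \ref{lemma:HS} and the remark after it.
\item Output $y_j = G(Z_j) \vee (P(Z_j) \wedge C_Z)$.
In the least significant large block, output $y_j = G(Z_j)$.
\end{enumerate}
\end{construction}

\begin{theorem}\label{thm:upper}
For $0 \leq \beta \leq \tau$, we have $S_{n,\beta} \in \mathcal{M}_n$,
\[
l(S_{n,\beta}) \leq L + \tau + \beta + 21, \quad \text{and} \quad c(S_{n,\beta}) = O\left(\frac{n \log n}{2^\beta}\right).
\]
\end{theorem}

\begin{IEEEproof}
The outputs are correct by Lemma \ref{lemma:identities}, and all gates are monotone.
It remains to check the wires, times, and gates of each step.

Steps (B2) and (B6) together consume at most six wires of each input, so step (B1) suffices.
In step (B2), each intermediate signal $P$ is read at most twice, and every other intermediate signal is read once.
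The signals $P$ and $Q$ are ready at time $\beta+2$, and $G$ is ready at time $2\beta+2 \leq \beta+\tau+2$.
Hence, the blocks of length $2^\beta$ are summarized with lag $2$.
Steps (B1) and (B2) use $O(n)$ gates.

In step (B3), the first use of Lemma \ref{lemma:merge} has $k = 0$ and $\mu = \tau$, and its assumptions hold by \eqref{eqn:large}.
The second has $k = \tau$ and $\mu = J-\beta-\tau$, which lies in $[L]$ by \eqref{eqn:large}.
Here $\sigma \leq \tau$ by the definition of $\tau$, and so $2\sigma \leq \tau+k$.
Therefore, the large blocks are summarized with lag $14$.
Each use costs $O(L)$ gates per $2^\beta$ positions, i.e., $O(nL/2^\beta)$ gates in total.

In step (B4), we have $\mu = L-J$ and $k = J-\beta$.
By \eqref{eqn:large}, $2J - L \geq L/3 \geq \beta+\tau$, which means
\begin{equation}\label{eqn:k}
k \geq \mu + \tau.
\end{equation}
Take $t = L+\tau+19$, with $D_v = \mu+5$ for the leaves labelled $G$ and $D_v = \tau+\mu+5$ for the others.
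The signals $G$ are then required at time $J+\tau+14$, and the signals $P$ and $Q$ at time $J+14$.
These are the times at which the summaries are ready.
Each large block occurs in fewer than $2^\mu$ formulas.
By \eqref{eqn:k}, the total demand for its signal $G$ is at most
\[
2^\mu \lceil 2^{k-\mu-5} \rceil \leq 2^k
\]
wires, and the total demand for its signal $P$ or $Q$ is at most
\[
2^\mu (\mu+2) \lceil 2^{k-\tau-\mu-5} \rceil \leq 2^{\mu+\tau} \cdot 2^{k-\tau-\mu} = 2^k
\]
wires.
The summaries meet both demands.
Consequently, each $C_Z$ is available on $2^k$ wires at time $L+\tau+19$.
By Lemma \ref{lemma:replicate} and \eqref{eqn:k}, this step uses at most
\[
2^\mu\big((\mu+3)2^\mu + (k+1)2^k\big) = O(L 2^{\mu+k}) = O(nL/2^\beta)
\]
gates.

Step (B5) ends at time $L+\tau+\beta+19$, and step (B6) ends by time $L+2$.
Step (B7) consumes one wire of $C_Z$ per position and adds $2$ to the latency.
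These three steps use $O(n)$ gates.
Since $2^\beta \leq 2^\tau = O(L)$, the total number of gates is $O(nL/2^\beta)$.
\end{IEEEproof}

Let $\phi(n,d)$ (resp. $\phi_{\mathrm{m}}(n,d)$) be the least complexity of a structure in $\mathcal{A}_n$ (resp. $\mathcal{M}_n$) with latency at most $d$.

\begin{theorem}\label{thm:tradeoff}
For every integer $d \geq \log n + \log\log n + 24$, we have
\[
\phi_{\mathrm{m}}(n,d) = \Theta\left(n + \frac{n^2 \log^2 n}{2^d}\right)
\]
and
\[
\phi_{\mathrm{m}}(n,d) \geq \phi(n,d) = \Omega\left(n + \frac{n^2 \log^2 n}{2^d \log\log n}\right).
\]
\end{theorem}

\begin{IEEEproof}
The lower bounds are Theorem \ref{thm:lower} and $c(S) \geq n-1$.
For the upper bound, note that $L + \tau \leq \log n + \log\log n + 3$ for large $n$.
Hence, $\beta = \min\{\tau, d-L-\tau-21\}$ is non-negative, and $l(S_{n,\beta}) \leq d$ by Theorem \ref{thm:upper}.
If $\beta = \tau$, the complexity is $O(n)$.
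Otherwise, $2^{-\beta} = O(n \log(n)/2^d)$, and the complexity is $O(n^2 \log^2(n)/2^d)$.
\end{IEEEproof}

The two ends of the tradeoff are as follows.

\begin{corollary}\label{cor:ends}
The minimum latency in $\mathcal{M}_n$ is
\[
\log n + \log\log n \pm O(1).
\]
For every sufficiently large constant $C$, the minimum latency of the structures in $\mathcal{M}_n$ with complexity at most $Cn$ is
\[
\log n + 2\log\log n \pm O(1),
\]
where the last term may depend on $C$.
If $\mathcal{M}_n$ is replaced by $\mathcal{A}_n$, each minimum decreases by at most $\log\log\log n + O(1)$.
\end{corollary}

\begin{IEEEproof}
The upper bounds are attained by $S_{n,0}$ and $S_{n,\tau}$.
The first lower bound follows from Lemma \ref{lemma:CW} and $|\Phi| \leq 2^d$, and its counterpart for $\mathcal{A}_n$ is Corollary \ref{cor:depth}.
The lower bounds for complexity at most $Cn$ follow from Theorem \ref{thm:lower}.
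\end{IEEEproof}

\begin{table*}[t]
\renewcommand{\arraystretch}{1.25}
\caption{Bounds on $l(S) - \log n$ for Adders of Fan-Out Two, up to Additive Constants}
\label{table:results}
\centering
\begin{tabular}{llcccc}
\toprule
Gates & Complexity & Earlier lower bound & Lower bound here & Upper bound here & Earlier upper bound\\
\midrule
monotone & any & $\log\log n$ \cite{CW} & (unchanged) & $\log\log n$ & $O(\sqrt{\log n})$ \cite{HS}\\
monotone & $O(n)$ & $\log\log n$ \cite{CW} & $2\log\log n$ & $2\log\log n$ & $O(\sqrt{\log n})$ \cite{HS}\\
arbitrary & any & $0$ \cite{Win} & $\log\log n - \log\log\log n$ & $\log\log n$ & $O(\sqrt{\log n})$ \cite{HS}\\
arbitrary & $O(n)$ & $0$ \cite{Win} & $2\log\log n - \log\log\log n$ & $2\log\log n$ & $O(\sqrt{\log n})$ \cite{HS}\\
\bottomrule
\end{tabular}
\end{table*}

\section{Conclusion}\label{sec:conclusion}

We have studied adders in which every node has fan-in and fan-out at most two.
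First, we have constructed monotone adders of latency $d$ and complexity $O(n + n^2\log^2(n)/2^d)$, for all $d$ down to within a constant of the minimum.
Next, we have shown that no monotone adder is smaller by more than a constant factor, so that linear complexity requires and allows latency $\log n + 2\log\log n \pm O(1)$.
Finally, we have shown that arbitrary gates do not change the coefficient of $\log\log n$ at either end of the tradeoff.
We have not decided whether the denominator in Lemma \ref{lemma:leaves} can be replaced by a constant when $d = O(\log n)$.
If it can, then \eqref{eqn:main} is optimal for all two-input gates.

\appendices

\section{Proof of Lemma \ref{lemma:leaves}}\label{app:leaves}

Call the assignment with $g_j = 0$ and $p_j = 1$ for all $j$ the default.
The \emph{deviation} of a node of $\Phi$ under an assignment is the XOR of its value under that assignment and its value under the default.
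For distinct $a, b \in [n]$, let $u[a,b]$ be the deviation of the node $u$ when exactly $g_a$ and $p_b$ are flipped.
Under this assignment, $y_n = 1$ iff $a > b$.
Hence, the root $r$ satisfies
\begin{equation}\label{eqn:asym}
r[a,b] \neq r[b,a] \quad \text{for all } a \neq b.
\end{equation}

\emph{Words.}
Fix $a \in [n]$.
Let $R_a$ be the set of nodes whose subtree has a leaf labelled $g_a$ or $p_a$.
Since $y_n$ depends on $g_a$, we have $r \in R_a$.
Let $\theta_a(u) \in \{0,1\}^2$ be the pair formed by the deviation of $u$ when only $g_a$ is flipped and its deviation when only $p_a$ is flipped.
With respect to $a$, each $u \in R_a$ is of one of four kinds.
\begin{itemize}
\item It is a \emph{leaf} of $\Phi$.
\item It is a \emph{fork} if it has two children $u_1, u_2$ in $R_a$, listed from left to right.
\item It is a \emph{pass} if it has exactly one child $v$ in $R_a$, and flipping the value of $v$ flips $u$ when the other child, if any, keeps its default value.
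Then, $\theta_a(u) = \theta_a(v)$.
\item It is a \emph{stop} if it has exactly one child $v$ in $R_a$ and is not a pass.
Then, $\theta_a(u) = (0,0)$.
\end{itemize}
Let $\delta(u)$ be the depth of $u$.
Define a word $W_a(u)$, whose letters are triples, according to the kind of $u$:
\[
W_a(u) =
\begin{cases}
(\text{leaf}, \delta(u), \theta_a(u)),\\
(\text{fork}, \delta(u), \theta_a(u))\, W_a(u_1)\, W_a(u_2),\\
W_a(v) \quad \text{for a pass},\\
(\text{stop}, \delta(u), \theta_a(v)).
\end{cases}
\]
There are at most $K = 3 \cdot (d+1) \cdot 4$ letters.
The following properties hold by induction from the leaves.
\begin{enumerate}[({C}1)]
\item The node $u$ is a pass iff the depth in the first letter of $W_a(u)$ exceeds $\delta(u)$.
Otherwise, that letter names the kind of $u$.
\item The word determines $\theta_a(u)$.
It is $(0,0)$ if the first letter is a stop, and it is the pair in the first letter otherwise.
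\item The word lists a full binary tree in preorder, with the forks as its internal nodes.
Thus, no such word is a proper prefix of another, and the word of a fork determines the words of its children.
\item The length of $W_a(u)$ is at most $2s-1$, where $s$ is the number of leaves labelled $g_a$ or $p_a$ in the subtree of $u$.
\end{enumerate}

\emph{Exchange.}
We claim that, if $a \neq b$, $u \in R_a \cap R_b$, and $W_a(u) = W_b(u)$, then $u[a,b] = u[b,a]$.
We use induction on the size of the subtree of $u$.
The node $u$ is not a leaf, since no leaf lies in both $R_a$ and $R_b$.
By (C1), it is of the same kind for $a$ and for $b$.

If $u$ is a fork, both children lie in $R_a \cap R_b$, and each has the same word for $a$ and $b$ by (C3).
The claim follows from the induction hypothesis.

Otherwise, $u$ has exactly one child $v_a$ in $R_a$ and exactly one child $v_b$ in $R_b$.
Assume first that $v_a = v_b = v$.
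The other child, if any, keeps its default value under both assignments.
If $u$ is a stop, then $u[a,b] = u[b,a] = 0$.
If $u$ is a pass, then $u$ has the same deviation as $v$, and $W_a(v) = W_b(v)$, so the induction hypothesis applies.

Assume now that $v_a \neq v_b$.
Then, $v_a \notin R_b$ and $v_b \notin R_a$.
Moreover, $\theta_a(v_a) = \theta_b(v_b)$.
For a stop, this pair is recorded in the letter, and for a pass, the equality follows from (C2).
Denote the pair by $(\xi, \eta)$.
Let $f$ give the deviation of $u$ as a function of the deviations of $v_a$ and $v_b$.
The values $f(1,0)$ and $f(0,1)$ are both $1$ for a pass and both $0$ for a stop, so $f$ is symmetric.
Therefore,
\[
u[a,b] = f(\xi,\eta) = f(\eta,\xi) = u[b,a],
\]
and the claim is proved.

\emph{Counting.}
By the claim and \eqref{eqn:asym}, the words $W_1(r), \ldots, W_n(r)$ are distinct.
By (C3), none is a prefix of another.
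By (C4), their total length is at most $2|\Phi|$.
Hence, \eqref{eqn:kraft} gives $2|\Phi| \geq n \log(n)/\log K$, as required.

\section{Proof of Lemma \ref{lemma:formula}}\label{app:formula}

Let the signals $P$ and $Q$ arrive at time $0$, and the signals $G$ at time $\sigma$.
A formula \emph{finishes at time $t$} if, for each leaf, its depth plus its arrival time is at most $t$.

An \emph{instance} is a nonempty list that consists of $k \geq 0$ signals $s$ with arrival time $0$, called the head, followed by $m \geq 0$ consecutive blocks in order of decreasing significance.
Let $X$ be the union of these blocks.
For $\epsilon \in \{0,1\}$, define
\[
A(s; X, \epsilon) = \Big(\bigwedge s\Big) \wedge T_X(\epsilon), \quad
O(s; X, \epsilon) = \Big(\bigvee s\Big) \vee T_X(\epsilon),
\]
where a part is omitted if the head or $X$ is empty.
Let $w = 2^\sigma \geq 2$, and put
\[
\lambda_i = w + i, \qquad N_i = w2^i + \lambda_i + 1,
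\]
so that $N_{i+1} = 2N_i - \lambda_i$.

We claim that, if $k + \lambda_i m \leq N_i$, then all these functions have monotone formulas that finish at time $\sigma + 4 + i$.
In these formulas, each entry of the head and each signal $G$ is read once, and the signals $P$ and $Q$ of each block are together read at most $i+1$ times.

For $i = 0$, we have $k + wm \leq 2w+1$, so $m \leq 2$ and $k \leq 4w$.
A balanced tree for the head finishes at time $\sigma+2$.
The first identity of Lemma \ref{lemma:identities}, applied once per block, gives $T_X(\epsilon)$ at time $\sigma+3$ and reads each $P$ at most once.
One more gate joins the two parts.

Assume that the claim holds for $i$, and let $k + \lambda_{i+1} m \leq N_{i+1}$.
Give weight $1$ to each entry of the head and weight $\lambda_i$ to each block.
The list then has total weight at most $N_{i+1} - m$.
Let the first piece be the longest prefix of the list with weight at most $N_i$.
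It is nonempty, since $\lambda_i \leq N_i$.
If it is the whole list, the induction hypothesis applies directly.
Otherwise, its weight exceeds $N_i - \lambda_i$, and the remaining second piece has weight less than
\begin{equation}\label{eqn:rest}
N_{i+1} - m - (N_i - \lambda_i) = N_i - m.
\end{equation}

If the first piece contains no block, then $A$ (resp. $O$) is the AND (resp. OR) of the functions of the same type for the two pieces.
The induction hypothesis applies to both.

Otherwise, the first piece consists of the head and some blocks with union $X'$, and the second piece consists of blocks with union $X''$.
Let $s_P$ and $s_Q$ be the lists of the signals $P$ and $Q$, respectively, of the blocks in the first piece.
By Lemma \ref{lemma:identities},
\begin{align*}
A(s; X'X'', \epsilon) &= A(s; X', 1) \wedge O(s_Q; X'', \epsilon),\\
O(s; X'X'', \epsilon) &= O(s; X', 0) \vee A(s_P; X'', \epsilon).
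\end{align*}
In each line, the first instance on the right has weight at most $N_i$.
So does the second, by \eqref{eqn:rest}, because its head has at most $m$ entries.
The induction hypothesis applies to both.
The last gate adds one unit of time, and each block gains at most one read of $P$ or $Q$.
This proves the claim.

Finally, take an empty head, $\epsilon = 0$, and $i = \mu+1$.
Since $\mu + 1 \leq w$, we have
\[
\lambda_i m \leq (w+\mu+1)2^\mu \leq w2^{\mu+1} \leq N_i.
\]
The resulting formula computes $G(X_1 \cdots X_m)$, finishes at time $\sigma+\mu+5$, and reads $P$ and $Q$ at most $\mu+2$ times per block.
Subtracting the arrival times gives the stated depths.

\end{document}
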